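# COLLIDING CIRCLES AND THE CRITICAL THRESHOLD FOR ROTATIONAL FLOW

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction and statement of main results
2. Inertial circles
3. Critical threshold
4. Periodic orbits
5. Unbounded data

ABSTRACT. Liu and Tadmor proved that solutions of the two-dimensional convection model with Coriolis forcing, $U_t+U\cdot\nabla_xU=2kJU$, remain smooth for all time exactly when the initial vorticity and squared spectral gap satisfy $4k(k-\omega_0)>\Gamma_0$, and that the vorticity and eigenvalues are then periodic along particle paths. We give a short proof. The separation of two particles moves on a circle, and the particles collide when this circle contains the origin. The threshold is the discriminant of the quadratic form that expresses this condition. The same observation yields both the local and the global invertibility of the flow map. The period given by Liu and Tadmor equals $\pi/k$ on every path. We also determine which unbounded data produce a solution on the whole plane.

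## 1. Introduction and statement of main results

In free nonlinear transport, particles move along straight lines, and smoothness is lost when they run into each other. Coriolis forcing bends these lines into circles, all traversed with the same frequency, so that particles which start on a collision course may miss each other. The model is

$$U_t+U\cdot\nabla_xU=2kJU,\qquad U(0,\cdot)=U_0,\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{1.1}$$

where $U=(u,v)$ is a planar velocity field and $k>0$ is a constant. Let $\lambda_1,\lambda_2$ be the eigenvalues of $\nabla U$. The divergence, vorticity and squared spectral gap are

$$d:=u_x+v_y,\qquad \omega:=u_y-v_x,\qquad \Gamma:=(\lambda_2-\lambda_1)^2=(u_x-v_y)^2+4u_yv_x .$$

The sign of $\omega$ is the one used in [1] and in [5, (2.9)]. A subscript $0$ denotes initial values.

A *solution* is a $C^1$ field satisfying (1.1) on an open subset of $\mathbb R\times\mathbb R^2$ that contains the plane $t=0$. It *remains smooth for all time* if every particle path, $\dot X=U(t,X)$, $X(0)=\alpha$, stays in that set for $-\infty<t<\infty$. Particles keep their speed, so every solution defined on all of $\mathbb R\times\mathbb R^2$ has this property.

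Our purpose is to give a simple proof of the following theorem of Liu and Tadmor [5, Theorem 1.1].

**Theorem 1.1** (Critical threshold). *Let $k>0$ and $U_0\in C^m(\mathbb R^2;\mathbb R^2)$, $1\le m\le\infty$.*

*(i) Problem (1.1) has a solution that remains smooth for all time if and only if*

$$i_0(\alpha):=4k[k-\omega_0(\alpha)]-\Gamma_0(\alpha)>0\qquad\text{for all }\alpha\in\mathbb R^2.\tag{1.2}$$

*This solution is unique and of class $C^m$ on the region occupied by the fluid. For bounded $U_0$, that region is all of $\mathbb R\times\mathbb R^2$.*

*(ii) If (1.2) holds, then along each particle path $\omega,\lambda_1,\lambda_2$ and $d$ describe a periodic orbit with period*

$$\overline T=\frac2k\int_{-\pi/2}^{\pi/2}\frac{d\theta}{(\theta_0^{-1}+\theta_0)+(\theta_0^{-1}-\theta_0)\sin\theta},\tag{1.3}$$

*where*

$$\theta_0=\frac{\sqrt{1+8kp_0}-1}{\sqrt{1+8kp_0}+1},\qquad p_0=\frac{\sqrt{i_0}}{d_0^2+(\sqrt{i_0}-2k)^2}.$$

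*If $d_0=0$ and $i_0=4k^2$, we read $\theta_0=1$. In all other cases $0<\theta_0<1$, and $\overline T$ is the least period of the orbit.*

We add three comments.

1. The proof rests on one fact: a circle contains the origin exactly when its radius equals the distance from its center to the origin. Applied to two infinitesimally close particles, this gives the threshold (1.2). Applied to two particles at a finite distance, it shows that the flow map is one-to-one.

2. The period (1.3) is described in [5] as path-dependent. The formula is correct, but its value is $\pi/k$ for every $\theta_0$. This agrees with the periodicity of the velocity field recorded in [5, Theorem 1.2] and [1, Theorem 2.1].

3. The statement in [5] does not specify the behavior of $U_0$ at infinity. For unbounded data, (1.2) alone does not guarantee a solution on the whole plane, because the fluid may withdraw from part of it (Example 5.2). This is why part (i) refers to the region occupied by the fluid. Theorem 1.2 below settles the whole-plane question for all data.

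Several proofs of the threshold are known. The first one in [5, §§2–4] derives a closed system for $(\omega,d,\Gamma)$ from spectral dynamics, finds two material invariants and studies the resulting phase portrait. The second one, in [5, §5], is the closest to ours. It expands the Jacobian determinant of the flow map as a trigonometric polynomial in $t$ and compares its mean with its amplitude. Cheng and Tadmor [1, §2] and Rozanova and Uspenskaya [6] solve the matrix Riccati equation for $\nabla U$ and examine the determinant in the denominator. Konopelchenko and Ortenzi [4] describe the blow-up set by a determinant in hodograph variables.

These calculations follow one particle at a time. To pass from them to a single-valued velocity field, one needs a further tool, such as a global inversion theorem or a continuation principle for hyperbolic systems. Our proof of part (i) needs neither that tool nor the expansion of the determinant. It uses only the mean value theorem, the inverse function theorem and basic facts about ordinary differential equations.

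The ingredients have precedents. The flow map (2.1) appears in [5, Theorem 1.2]. The expression in Lemma 2.1 is the classical canonical angular momentum of a charge in a uniform magnetic field, here applied to relative motion. Deducing injectivity from a definite quadratic form by the mean value theorem is standard; see, e.g., [2]. In the work of Salvai [7] and Harrison [3] on fibrations of $\mathbb R^3$ by skew lines, a definiteness condition keeps the lines apart, and a condition at infinity makes them fill the space. Our second result follows that pattern, with circular motions in place of lines.

**Theorem 1.2** (Solutions on the whole plane). *Let $k>0$ and $U_0\in C^1(\mathbb R^2;\mathbb R^2)$. Problem (1.1) has a solution on all of $\mathbb R\times\mathbb R^2$ if and only if (1.2) holds and*

$$\delta(\alpha):=\frac1{2k}\Big|\,|2k\alpha+JU_0(\alpha)|-|U_0(\alpha)|\,\Big|\longrightarrow\infty\qquad\text{as }|\alpha|\to\infty.\tag{1.4}$$

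Theorem 1.1 is proved in Sections 2–4. Section 5 contains the proof of Theorem 1.2 and is not needed for Theorem 1.1.

## 2. Inertial circles

Along a particle path, (1.1) reads $\ddot X=2kJ\dot X$. The particle starting at $\alpha$ therefore has velocity $e^{2kJt}U_0(\alpha)$ and position

$$X_t(\alpha)=\alpha+R_tU_0(\alpha),\qquad R_t:=\frac1{2k}\big(I-e^{2kJt}\big)J .\tag{2.1}$$

Here $e^{2kJt}$ is the clockwise rotation through the angle $2kt$. We take (2.1) as the definition of $X_t$ for all $t$, whether or not a smooth solution exists.

Two particles with initial separation $\xi$ and initial relative velocity $w$ have separation $\xi+R_tw$ at time $t$.

**Lemma 2.1** (Collision criterion). *Let $\xi,w\in\mathbb R^2$. Then $\xi+R_tw=0$ for some $t$ if and only if $k|\xi|^2+\xi\cdot Jw=0$.*

*Proof.* Put $r:=Jw/(2k)$. The point $\xi+R_tw=(\xi+r)-e^{2kJt}r$ runs through the whole circle with center $\xi+r$ and radius $|r|$. This circle contains the origin exactly when

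$$0=|\xi+r|^2-|r|^2=|\xi|^2+\tfrac1k\,\xi\cdot Jw.\qquad\square$$

For infinitesimally close particles, $w=\nabla U_0(\alpha)\xi$, and the expression in the lemma becomes the quadratic form

$$Q_\alpha(\xi):=k|\xi|^2+\xi\cdot J\nabla U_0(\alpha)\xi=(k+v_x)\,\xi_1^2+(v_y-u_x)\,\xi_1\xi_2+(k-u_y)\,\xi_2^2,$$

with the derivatives taken at $(0,\alpha)$. Its discriminant is

$$(u_x-v_y)^2-4(k+v_x)(k-u_y)=\Gamma_0+4k\omega_0-4k^2=-i_0(\alpha).$$

Therefore

$$i_0(\alpha)>0\iff Q_\alpha(\xi)\ne0\ \text{ for all }\xi\neq0.\tag{2.2}$$

## 3. Critical threshold

*Proof of Theorem 1.1(i).* By (2.1), $\nabla X_t(\alpha)\xi=\xi+R_t\nabla U_0(\alpha)\xi$. Lemma 2.1 and (2.2) give

$$i_0(\alpha)>0\iff\nabla X_t(\alpha)\ \text{ is invertible for all }t.\tag{3.1}$$

*Necessity.* If a solution remains smooth for all time, then $X_t$ is the flow of a $C^1$ vector field. Its derivative $F=\nabla X_t(\alpha)$ solves the linear equation $\dot F=(\nabla U)F$ with $F(0)=I$, so it is invertible. Now (3.1) gives (1.2).

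*Sufficiency.* Assume (1.2). For $\alpha\ne\beta$, put $\xi:=\alpha-\beta$ and $w:=U_0(\alpha)-U_0(\beta)$. The mean value theorem, applied to the scalar function $s\mapsto\xi\cdot JU_0(\beta+s\xi)$, gives a point $\gamma$ between $\beta$ and $\alpha$ such that

$$k|\xi|^2+\xi\cdot Jw=Q_\gamma(\xi).\tag{3.2}$$

This is nonzero by (2.2). By Lemma 2.1, $X_t(\alpha)-X_t(\beta)=\xi+R_tw$ never vanishes.

Thus the map $\Phi(t,\alpha):=(t,X_t(\alpha))$ is one-to-one, and by (3.1) its derivative is invertible. It is therefore a $C^m$ diffeomorphism of $\mathbb R\times\mathbb R^2$ onto an open set $\Omega$, the region occupied by the fluid. Define $U\in C^m(\Omega)$ by

$$U(t,X_t(\alpha)):=e^{2kJt}U_0(\alpha)=\partial_tX_t(\alpha).\tag{3.3}$$

The curves $t\mapsto X_t(\alpha)$ are the particle paths of $U$, and differentiating (3.3) in $t$ gives (1.1). By Section 2, every solution that remains smooth for all time satisfies (3.3), which proves uniqueness.

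*Filling the plane.* Suppose that $|X_t(\alpha)|\to\infty$ as $|\alpha|\to\infty$, for each $t$. This holds for bounded $U_0$, since $|X_t(\alpha)-\alpha|\le|U_0(\alpha)|/k$. Then the open set $X_t(\mathbb R^2)$ is also closed, so it is all of $\mathbb R^2$. $\square$

Since $R_t$ has period $\pi/k$, the proof also locates the breakdown. If $i_0(\alpha)\le0$, then $\nabla X_t(\alpha)$ is singular at some $t\in(0,\pi/k)$, so smoothness is lost within one period.

## 4. Periodic orbits

*Proof of Theorem 1.1(ii).* Both $X_t$ and $e^{2kJt}$ have period $\pi/k$. By (3.3), so do $U$ and $\nabla U(t,X_t(\alpha))$. Hence so do $\omega$, $d$, $\Gamma$ and $\lambda_{1,2}=\frac12(d\mp\sqrt\Gamma)$, where $\sqrt\Gamma:=i\sqrt{|\Gamma|}$ for $\Gamma<0$.

To evaluate (1.3), substitute $\tau=\tan(\frac\theta2+\frac\pi4)$. Then $\sin\theta=\frac{\tau^2-1}{\tau^2+1}$ and $d\theta=\frac{2\,d\tau}{1+\tau^2}$, so

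$$\overline T=\frac2k\int_0^\infty\frac{\theta_0\,d\tau}{\tau^2+\theta_0^2}=\frac\pi k .$$

It remains to exclude a smaller period when $\theta_0<1$. By (2.1), $F(t):=\nabla X_t(\alpha)$ has the form $C-e^{2kJt}D$ with constant $2\times2$ matrices $C,D$. Since $\det e^{2kJt}=1$, the positive function $\Delta:=\det F$ is a constant plus a linear combination of $\cos2kt$ and $\sin2kt$. Liouville's formula gives $d=\dot\Delta/\Delta$. So either $d\equiv0$ on the path, or $d$ has the sign of a nonzero sinusoid of frequency $2k$. In the latter case its least period is $\pi/k$.

Suppose that $d\equiv0$. Since $\ddot F=2kJ\dot F$, the matrix $G:=\nabla U(t,X_t(\alpha))=\dot FF^{-1}$ satisfies $\dot G=2kJG-G^2$. Taking the trace at $t=0$ gives $0=-2k\omega_0-\frac12\Gamma_0$. Hence $d_0=0$ and $i_0=4k^2$, which is the case $\theta_0=1$. $\square$

## 5. Unbounded data

The particle starting at $\alpha$ moves on the circle with center $\alpha+JU_0(\alpha)/(2k)$ and radius $|U_0(\alpha)|/(2k)$. The quantity in (1.4) is therefore $\delta(\alpha)=\min_t|X_t(\alpha)|$.

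*Proof of Theorem 1.2.* If (1.2) and (1.4) hold, the last step of the proof in Section 3 gives $\Omega=\mathbb R\times\mathbb R^2$.

Conversely, let $U$ be a solution on $\mathbb R\times\mathbb R^2$. Then (1.2) holds by Theorem 1.1. The particle path through any point $(t,x)$ has constant speed, so it extends to time $0$. Hence $\Phi$ is onto, and is a homeomorphism of $\mathbb R\times\mathbb R^2$. For each $\rho>0$, the set $\Phi^{-1}\big([0,\pi/k]\times\{|x|\le\rho\}\big)$ is thus compact. Its projection to the $\alpha$-plane is $\{\delta\le\rho\}$, which is therefore bounded. This is (1.4). $\square$

Since $\delta(\alpha)\ge|\alpha|-|U_0(\alpha)|/k$, condition (1.4) holds whenever $\limsup_{|\alpha|\to\infty}|U_0(\alpha)|/|\alpha|<k$. It also holds for uniformly sub-critical data with bounded gradient. In that case the same circle gives a uniform bound on $\nabla U$.

**Proposition 5.1** (Uniform gradient bound). *Suppose that $|\nabla U_0|\le L$ in operator norm and $i_0\ge\mu>0$ on $\mathbb R^2$. Then the solution is defined on $\mathbb R\times\mathbb R^2$, and $|\nabla U|\le4L(k+L)^2/\mu$ everywhere.*

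*Proof.* The symmetric matrix of $Q_\gamma$ has determinant $i_0(\gamma)/4$ and norm at most $k+L$. Hence $|Q_\gamma(\xi)|\ge\mu|\xi|^2/(4(k+L))$. Take $\xi,w,\gamma$ as in (3.2) and $r=Jw/(2k)$. Since $|w|\le L|\xi|$,

$$|X_t(\alpha)-X_t(\beta)|\ge\big||\xi+r|-|r|\big|=\frac{|Q_\gamma(\xi)|}{k\,(|\xi+r|+|r|)}\ge\frac{\mu}{4(k+L)^2}\,|\alpha-\beta| .$$

So $X_t$ is onto, as in Section 3, and its inverse is Lipschitz with constant $4(k+L)^2/\mu$. The bound follows from $U(t,\cdot)=e^{2kJt}\,U_0\circ X_t^{-1}$. $\square$

The proposition applies to all $C^1$ data satisfying (1.2) that are spatially periodic or have $\nabla U_0\to0$ at infinity. In particular, it covers sub-critical data in $H^s(\mathbb R^2)$, $s>2$.

We close by showing that (1.4) does not follow from (1.2).

**Example 5.2.** Let $g(\alpha):=\alpha/\sqrt{1+|\alpha|^2}$ and $U_0(\alpha):=J(k\alpha-g(\alpha))$. These data are $C^\infty$ and have bounded gradient. Here $Q_\alpha(\xi)=\xi\cdot\nabla g(\alpha)\xi$, and $\nabla g$ is symmetric, so

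$$i_0(\alpha)=4\det\nabla g(\alpha)=4(1+|\alpha|^2)^{-2}>0 .$$

At $t=\pi/(2k)$ we have $R_t=J/k$, and so $X_t=g/k$. At that instant all of the fluid lies in the disc $|x|<1/k$. Its speed $|U_0(\alpha)|$ tends to infinity at the rim, so there is no solution on all of $\mathbb R\times\mathbb R^2$. In this example $|U_0(\alpha)|/|\alpha|\to k$ and $\inf i_0=0$, so it lies on the boundary of both sufficient conditions above.
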